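\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand{\zz}{\mathbb{Z}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\gln}{\mathrm{GL}_n}
\newcommand{\sln}{\mathrm{SL}_n}
\newcommand{\pgln}{\mathrm{PGL}_n}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\trop}{Trop}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\Dem}{Dem}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\rk}{rk}
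\renewcommand{\labelenumi}{(\roman{enumi})}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Tropical Compactifications of Representation Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute a spherical tropical compactification of the $\gln$- and $\sln$-representation variety of every punctured surface. This solves a problem of Tevelev and Vogiannou for these surfaces. The fan is obtained by cutting a cone of Horn type with explicit hyperplanes. The compactification is normal and Cohen--Macaulay, and all its boundary strata are reduced and Cohen--Macaulay. For a punctured sphere, the deepest strata are unions of Schubert varieties indexed by rigid closed chains of flags.
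\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Fix an algebraically closed field $k$ of characteristic zero and an integer $n\ge2$. Write $R=k[[t]]$ and $K=k((t))$, and let $\nu$ be the valuation of the field $\ov K$ of Puiseux series, with valuation ring $\ov R$. Every matrix in $\gln(\ov K)$ has the form
$$
a\,t^{\lambda}\,b^{-1},\qquad a,b\in\gln(\ov R),
$$
for a unique weakly decreasing $\lambda\in\qq^n$, the vector of its \emph{invariant factors}. Following Tevelev and Vogiannou \cite{TV}, we view $\gln^m$ as a spherical homogeneous space of $\bG=(\gln\times\gln)^m$. The \emph{tropicalization} $\trop Y\subset(\qq^n)^m$ of a closed subvariety $Y\subset\gln^m$ consists of the invariant factors of its $\ov K$-points. A fan of weakly decreasing vectors defines a toroidal embedding $X$ of $\gln^m$, with one orbit $O_\sigma$ for each cone $\sigma$. The closure $\ov Y\subset X$ is a \emph{tropical compactification} if it is complete and the multiplication map
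$$
\mu:\bG\times\ov Y\to X
$$
is faithfully flat. By \cite[Thm.~1.2]{TV}, which extends the toric theory of \cite{Te}, such a fan exists, and its support is necessarily $\trop Y$.

The existence proof uses flattening by blow-up, and it identifies neither the fan nor the boundary of $\ov Y$. The main example of \cite{TV} is the representation variety
$$
Y_m=\{(x_1,\ldots,x_m)\in\gln^m:\ x_1x_2\cdots x_m=1\}
$$
of the sphere with $m=3$ punctures. Its tropicalization is found there, but the computation of its tropical compactification is left open, and the same problem is posed for other representation varieties. We solve it for all punctured surfaces.

Let $m\ge3$. The set $\cH_m=\trop Y_m$ is the cone given by Horn's inequalities, see \cite[\S4.3]{TV} and \cite{F1}. For $\lambda=(\lambda_1,\ldots,\lambda_m)\in(\qq^n)^m$, write $|\lambda_i|=\sum_a\lambda_{i,a}$. The cone $\cH_m$ lies in
$$
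\mathcal V_m=\Big\{\lambda:\ \lambda_{i,1}\ge\cdots\ge\lambda_{i,n}\text{ for all }i,\quad \sum_i|\lambda_i|=0\Big\}.
$$
Let $\widehat\cF_m$ be the fan obtained by cutting $\mathcal V_m$ with the hyperplanes $|\lambda_i|=0$ and
\begin{equation}\label{walls}
\sum_{i=1}^m\sum_{a\in I_i}\lambda_{i,a}=0,\qquad I_i\subset\{1,\ldots,n\},\quad 0<|I_1|=\cdots=|I_m|<n .
\end{equation}
Let $\cF_m$ be the set of its cones that are contained in $\cH_m$.

\begin{thm}\label{main}
The closure $\ov Y_m$ of $Y_m$ in the toroidal variety of $\cF_m$ is a tropical compactification. It is normal and Cohen--Macaulay. Its scheme-theoretic intersection with every orbit is reduced and Cohen--Macaulay.
\end{thm}

The deepest strata can be written down. Let $B$ and $B^-$ be the groups of upper and lower triangular matrices. For $w\in S_n$, the Schubert variety
$$
\Omega_w=\{(bB,aB^-):\ b^{-1}a\in\ov{BwB^-}\}\subset \gln/B\times\gln/B^-
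$$
has codimension $\ell(w)$, the length of $w$. A cone $\tau\in\widehat\cF_m$ of the maximal dimension $mn-1$ defines a notion of stability for $m$-tuples of complete flags, which we recall in \S\ref{stability}. Let $P(\tau)\subset S_n^m$ be the set of all $\bw=(w_1,\ldots,w_m)$ for which there is a stable tuple $(\xi_i)_{i\in\zz/m}$ such that the relative position of $\xi_{i-1}$ and $\xi_i$ is at most $w_i$ in the Bruhat order.

\begin{thm}\label{strata}
For every cone $\tau\in\cF_m$ of dimension $mn-1$,
$$
\ov Y_m\cap O_\tau\ \simeq\ \bigcup_{\bw}\ \Omega_{w_1}\times\cdots\times\Omega_{w_m},
$$
where $\bw$ runs over the minimal elements of $P(\tau)$. For each such $\bw$, the stable tuple of flags is unique up to isomorphism, $\sum\ell(w_i)=n^2-1$, and $w_1\cdots w_m$ is an $n$-cycle.
\end{thm}

To treat other surfaces, let $\Delta$ be a finite $2$-dimensional cell complex with a set $E$ of oriented edges. Assume that each face $f$ is attached along a closed edge path of length $m_f\ge3$. The \emph{link} of a vertex is the graph whose nodes are the ends of edges at this vertex and whose arcs are the corners of faces. For $G=\gln$ or $\sln$, let $\mathrm{Rep}_G(\Delta)\subset G^E$ be given by the condition that the product around every face equals $1$. For $\lambda\in(\qq^n)^E$, let $\lambda_f\in(\qq^n)^{m_f}$ be the list of the vectors $\lambda_e$ along the boundary of $f$, where $\lambda_e$ is replaced with $(-\lambda_{e,n},\ldots,-\lambda_{e,1})$ if $e$ is traversed backwards.

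\begin{thm}\label{surfaces}
Suppose that the link of every vertex of $\Delta$ is a forest. Then $\trop\mathrm{Rep}_G(\Delta)$ consists of all $\lambda$ in the valuation cone of $G^E$ such that $\lambda_f\in\cH_{m_f}$ for all faces $f$. Cut this cone with the hyperplanes $|\lambda_e|=0$ and with the hyperplanes \eqref{walls} for all $\lambda_f$. The resulting fan gives a tropical compactification of $\mathrm{Rep}_G(\Delta)$ with all the properties listed in Theorem~\ref{main}.
\end{thm}

The hypothesis holds for every dissection of a bordered surface into polygons with vertices on the boundary. It also holds for the standard presentation
$$
[a_1,b_1]\cdots[a_g,b_g]\,c_1\cdots c_p=1
$$
of the fundamental group of a surface of genus $g$ with $p\ge1$ punctures and $4g+p\ge3$, where the link is a circle with $p$ arcs removed. (The two remaining representation varieties are a point and the graph of inversion.) It fails for closed surfaces, which we do not treat.

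Reducedness of the boundary has an arithmetic consequence.

\begin{cor}\label{lift}
Let $\ov Y$ be one of these compactifications, and let $\lambda$ be a lattice point in the relative interior of a cone $\sigma$ of its fan. Then every smooth point of $\ov Y\cap O_\sigma$ is the limit of a $K$-point of $Y$ with invariant factors $\lambda$. Such points are dense in $\ov Y\cap O_\sigma$.
\end{cor}

For $Y_3$, the existence of just one $K$-point with invariant factors $\lambda$ is equivalent to the saturation theorem of Knutson and Tao \cite{KT}, see \cite{F1}. Our proofs use neither that theorem nor Horn's inequalities.

Since \cite{TV}, spherical tropical geometry has acquired a Gr\"obner theory \cite{KM} and a balancing condition for curves \cite{Co}. The closest earlier work on $Y_3$ is Lafforgue's compactification of $\pgln^3/\pgln$ \cite{L}. It is a different space, whose boundary is governed by pavings of a triangle. It maps onto the closure of the graph of multiplication, whereas a tropical compactification is the closure itself, and the difficulty is to control its scheme structure.

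In \S\ref{chains} we study moduli spaces of closed chains of flags. They have anticanonical boundaries, and this forces the union in Theorem~\ref{strata} to be Cohen--Macaulay. Stable tuples of flags entered Horn's problem in \cite{Kl}, and chains of flags are familiar from brick and braid varieties \cite{Es,CGGS}. In \S\ref{degen} we identify the generic initial degenerations of $Y_m$ with these unions. The link between the two sides is the Gauss map of a polygon in a building \cite{KLM1}. The strategy of proving reducedness from the depth of the reduced limit is familiar from \cite{Ko,Kn}. In \S\ref{compact} we pass from generic degenerations to all of them by adding a puncture. Examples are collected in \S\ref{examples}.

\section{Closed Chains of Flags}\label{chains}

In this section and the next, $\tau\in\widehat\cF_m$ is a cone of dimension $mn-1$, $\lambda$ is a rational point in its relative interior, and $P=P(\tau)$. The index $i$ is taken modulo $m$.

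\subsection{Stability}\label{stability}
We write a complete flag in $V=k^n$ as $V=\xi^1\supset\cdots\supset\xi^n\supset\xi^{n+1}=0$. The flag variety is $\Fl=\gln/B^-$, with base point $\xi^a=\langle e_a,\ldots,e_n\rangle$. We write $\pos(gB^-,g'B^-)=w$ if $g^{-1}g'\in B^-wB^-$. For $\xi\in\Fl^m$ and a subspace $W\subset V$, put
$$
I_i(W)=\{a:\ W\cap\xi_i^a\ne W\cap\xi_i^{a+1}\},\qquad \deg W=\sum_i\sum_{a\in I_i(W)}\lambda_{i,a}.
$$
Thus $\deg V=0$ and
\begin{equation}\label{degree}
\deg W=\sum_i\Big(\lambda_{i,1}\dim W-\sum_{a\ge2}(\lambda_{i,a-1}-\lambda_{i,a})\dim(W\cap\xi_i^a)\Big).
\end{equation}
The tuple $\xi$ is \emph{stable} if $\deg W>0$ for all $W\ne0,V$. Since $\lambda$ avoids the hyperplanes \eqref{walls}, it is enough to check that $\deg W\ge0$, and the condition depends only on $\tau$. The set $P$ does not change if $k$ is replaced with a larger algebraically closed field.

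\begin{lem}\label{schur}
Let $\xi$ and $\xi'$ be stable tuples in $V$ and $V'$. A linear map $f:V\to V'$ with $f(\xi_i^a)\subset\xi_i'^{\,a}$ for all $i,a$ is zero or invertible. In particular, all endomorphisms of $\xi$ are scalars.
\end{lem}

\begin{proof}
By \eqref{degree}, $\deg\ker f+\deg\operatorname{im}f\le\deg V=0$. If $f$ is neither zero nor invertible, then both summands are positive.
\end{proof}

By \eqref{degree}, our stability is the GIT stability for an ample line bundle on $\Fl^m$, and there are no strictly semistable points. So the stable locus $\Fl^m_s$ is a principal $\pgln$-bundle over a projective variety.

\subsection{Moduli of Closed Chains}
Let $\ba=(\ba_1,\ldots,\ba_m)$ be a tuple of words in simple transpositions, not necessarily reduced, of total length $\ell$. Let $(b_j-1,b_j)$ be the $j$-th letter of their concatenation.

\begin{defn}
A \emph{chain} of type $\ba$ is a sequence of flags $\zeta_0,\ldots,\zeta_\ell$ such that $\zeta_{j-1}^b=\zeta_j^b$ for $b\ne b_j$. It is \emph{closed} if $\zeta_0=\zeta_\ell$. Let $\xi_i$ be the flag at the end of the $i$-th word. A closed chain is \emph{stable} if $(\xi_1,\ldots,\xi_m)$ is stable.
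\end{defn}

Let $M_\ba$ be the quotient of the scheme of stable closed chains by $\pgln$. It is closed in $(\Fl^m_s\times\Fl^{\ell})/\pgln$, hence projective. Let $D_j\subset M_\ba$ be the subscheme where $\zeta_{j-1}=\zeta_j$. For $J\subset\{1,\ldots,\ell\}$, the intersection $D_J=\bigcap_{j\in J}D_j$ is $M_{\ba\setminus J}$, where $\ba\setminus J$ is obtained by deleting the letters in $J$.

\begin{prop}\label{moduli}
Suppose that $M=M_\ba$ is not empty. Then:
\begin{enumerate}
\item $M$ is smooth of dimension $d=\ell-n^2+1$;
\item $D=\sum D_j$ is an anticanonical divisor with simple normal crossings;
\item $M$ is connected, and $H^q(M,\cO_M)=0$ for $q>0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\zeta$ and $\zeta'$ be stable closed chains in $V$ and $V'$. Let $\mathfrak b_j\subset\Hom(V,V')$ be the space of maps that send $\zeta_j^b$ to $\zeta_j'^{\,b}$ for all $b$. We claim that
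\begin{equation}\label{span}
\sum_j\mathfrak b_j=\Hom(V,V').
\end{equation}
Indeed, a map $V'\to V$ orthogonal to this sum under the trace pairing sends $\xi_i'^{\,a}$ to $\xi_i^{a+1}$ for all $i,a$. It is not invertible, so it vanishes by Lemma~\ref{schur}.

(i) The variety of all chains is a tower of $\ell$ $\pp^1$-bundles over $\Fl$. Closed chains form the preimage of the diagonal under the map $(\zeta_0,\zeta_\ell)$ to $\Fl\times\Fl$. We can deform a chain by applying an element of the stabilizer of $\zeta_j$ to the flags $\zeta_j,\ldots,\zeta_\ell$ and keeping the other flags fixed. By \eqref{span} for $\zeta'=\zeta$, these deformations move $\zeta_\ell$ in all tangent directions, while $\zeta_0$ stays fixed. So the map is transversal to the diagonal at every stable closed chain. These chains therefore form a smooth variety of dimension $\ell$.

(ii) By (i), every $D_J$ is empty or smooth of codimension $|J|$. By adjunction, $\omega_M^{-1}$ is the product of the relative tangent bundles
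$$
T_j=\Hom(\zeta_j^{b}/\zeta_j^{b+1},\ \zeta_j^{b-1}/\zeta_j^{b}),\qquad b=b_j .
$$
The subscheme $D_j$ is the zero locus of the natural map $\zeta_{j-1}^b/\zeta_j^{b+1}\to\zeta_j^{b-1}/\zeta_j^b$. Hence $T_j(-D_j)\simeq L_{j-1}\otimes L_j^{-1}$ equivariantly, where $L_j=\bigotimes_b\det\zeta_j^b$. The product of these bundles is trivial because the chain is closed.

(iii) We use the method of the diagonal, due to Mukai \cite{Mu} and Ellingsrud--Str\o mme \cite{ES}. Let $\mathfrak p_j\subset\Hom(V,V')$ be the space of maps that send $\zeta_j^b$ to $\zeta_j'^{\,b}$ for $b\ne b_j$. It contains $\mathfrak b_{j-1}$ and $\mathfrak b_j$ as hyperplanes. Consider the complex
$$
\bigoplus_{j\in\zz/\ell}\mathfrak b_j\ \xrightarrow{\ \delta\ }\ \bigoplus_{j\in\zz/\ell}\mathfrak p_j\ \xrightarrow{\ \text{sum}\ }\ \Hom(V,V'),\qquad \delta(f)_j=f_j-f_{j-1}.
$$
After a twist by the dual of the line $\xi_1^n$, the space $V$ and its flags descend to vector bundles on $M$. So this is a complex of vector bundles on $M\times M$. Its second map is surjective by \eqref{span}. Let $\cE^1$ be the kernel of this map and let $\cE^0$ be the first term. Then
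$$
\rk\cE^1-\rk\cE^0=\ell-n^2=d-1 .
$$
By Lemma~\ref{schur}, $\delta:\cE^0\to\cE^1$ fails to be injective exactly along the diagonal, which has the expected codimension $d$. By the Thom--Porteous formula \cite[Thm.~14.4]{F2}, the class $c_d(\cE^1-\cE^0)$ is a combination, with positive coefficients, of the diagonals of all connected components of $M$.

The class of $\cE^1-\cE^0$ in $K$-theory is a combination of external products of line bundles. So the restriction of $c_d(\cE^1-\cE^0)$ to $M\times\{y\}$ does not depend on the point $y$. This restriction is a positive multiple of $[y]$, and therefore $M$ is connected. Furthermore, the class of the diagonal is a rational combination of external products of algebraic classes. Assuming, as we may, that $k=\mathbb C$, we see that all rational cohomology of $M$ is algebraic. Thus $H^q(M,\cO_M)=0$ for $q>0$.
\end{proof}

\subsection{Unions of Schubert Varieties}
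The set $P$ is an upper set in the Bruhat order on $S_n^m$. Put
$$
d(\bw)=\sum_i\ell(w_i)-n^2+1 .
$$
Two flags can be joined by a chain of a given type if and only if their relative position is at most the Demazure product $\Dem$ of the word. So $M_\ba\ne\emptyset$ if and only if $\Dem(\ba)\in P$. Taking reduced words, we see that $d\ge0$ on $P$. We call $\bw\in P$ a \emph{vertex} if $d(\bw)=0$ and an \emph{edge} if $d(\bw)=1$.

\begin{prop}\label{sphere}
For every $\bw\in P$, the order complex of $P_{<\bw}$ has the rational cohomology of a sphere of dimension $d(\bw)-1$.
\end{prop}

\begin{proof}
If $d=d(\bw)$ is zero, then $P_{<\bw}$ is empty, as required. Let $d\ge1$, choose reduced words $\ba$ for $\bw$, and put $M=M_\ba$. By Proposition~\ref{moduli}, every nonempty $D_J$ is connected and its structure sheaf has no higher cohomology. So $H^*(D,\cO_D)$ is the cohomology, with coefficients in $k$, of the simplicial complex
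$$
\mathcal D=\{J:\ D_J\ne\emptyset\}=\{J:\ \Dem(\ba\setminus J)\in P\}.
$$
The sequence $0\to\omega_M\to\cO_M\to\cO_D\to0$ and Serre duality show that it is the cohomology of a $(d-1)$-sphere.

The map $J\mapsto\Dem(\ba\setminus J)$ from the nonempty faces of $\mathcal D$ to $P_{<\bw}$ reverses the order. For $\bv\in P_{<\bw}$, the faces $J$ with $\Dem(\ba\setminus J)\ge\bv$ form the subword complex of $(\ba,\bv)$ in the Coxeter group $S_n^m$. A subword complex with $\Dem(\ba)>\bv$ is a ball \cite[\S3]{KnM}. By Quillen's fiber lemma \cite[Prop.~1.6]{Q}, our map is a homotopy equivalence.
\end{proof}

\begin{cor}\label{graph}
The minimal elements of $P$ are its vertices. Every edge lies above exactly two vertices. If $P\ne\emptyset$, then the graph formed by the vertices and the edges is connected.
\end{cor}

\begin{proof}
The poset $P_{<\bw}$ is nonempty if $d(\bw)\ge1$, consists of two points if $d(\bw)=1$, and is connected if $d(\bw)\ge2$. By induction on $d(\bw)$, the vertices and edges of $P_{\le\bw}$ form a nonempty connected graph. Now take the largest element of $S_n^m$.
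\end{proof}

Let $C_w=BwB^-\cap\sln$ and $C_\bw=\prod C_{w_i}\subset\sln^m$. The closure $\ov C_\bw$ is the union of the cells $C_\bv$ with $\bv\ge\bw$. It is the preimage of a Schubert variety under the smooth map $\sln^m\to\Fl^m$. Hence it is normal and Cohen--Macaulay, and the scheme-theoretic intersection of two unions of such closures is reduced \cite[Ch.~2, 3]{BK}. For an upper set $A\subset S_n^m$, let $F_A=\bigcup_{\bw\in A}C_\bw$, with the reduced structure. Put $e=(m-1)(n^2-1)$, so that $\dim C_\bw=e-d(\bw)$.

\begin{prop}\label{CM}
If $P\neq\emptyset$, then $F=F_P$ is Cohen--Macaulay of pure dimension $e$.
\end{prop}

\begin{proof}
The argument is in the spirit of \cite{Y}. For an upper set $A$, consider the complex with terms
$$
\cK^p(A)=\bigoplus_{\bw^0<\cdots<\bw^p\ \text{in}\ A}\cO_{\ov C_{\bw^p}}
$$
and the usual simplicial differential. We claim that it is a resolution of $\cO_{F_A}$. If $A$ has a smallest element, then adjoining this element to chains gives a contracting homotopy. Otherwise $A=A_1\cup A_2$ for smaller upper sets, and every chain lies in $A_1$ or in $A_2$. So the sequence
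$$
0\to\cK(A)\to\cK(A_1)\oplus\cK(A_2)\to\cK(A_1\cap A_2)\to0
$$
is exact. The corresponding sequence of structure sheaves is exact because $F_{A_1}\cap F_{A_2}$ is reduced. The claim follows by induction on $|A|$.

Filter $\cK(P)$ by the value of $d(\bw^p)$. The associated graded complex is the sum, over $\bw\in P$, of the augmented cochain complexes of $P_{<\bw}$ with coefficients in $\cO_{\ov C_\bw}$, shifted by one. By Proposition~\ref{sphere}, the summand of $\bw$ is quasi-isomorphic to $\cO_{\ov C_\bw}[-d(\bw)]$. Since $\ov C_\bw$ is Cohen--Macaulay of dimension $e-d(\bw)$, the local cohomology of this summand at a closed point is concentrated in degree $e$. Hence the same is true for $\cO_F$.
\end{proof}

\section{Generic Initial Degenerations}\label{degen}

Let $T\subset\gln$ be the diagonal torus, let $T_1=T\cap\sln$, and let $U\subset B$ and $U^-\subset B^-$ be the unipotent radicals. Put
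$$
\TT=\Big\{z\in T^m:\ \prod\det z_i=1\Big\},\qquad
Z=\{(g,z)\in\sln^m\times\TT:\ g_1z_1\cdots g_mz_m=1\}.
$$
The fibers of $Z$ over $\TT$ are isomorphic to $\sln^{m-1}$. Fix $z\in\TT(K)$ with $\nu(z)=\lambda$. Let $\ov Z_z$ be the closure of the fiber $Z_z$ in $\sln^m\times\spec R$, and let $\ini_z$ be the special fiber of $\ov Z_z$. The goal of this section is the following result.

\begin{thm}\label{initial}
The scheme $\ini_z$ is either empty or equal to $F$.
\end{thm}

\subsection{Transversal Slices}
Since each $\lambda_i$ is strictly decreasing, $z_iqz_i^{-1}\equiv1$ and $z_i^{-1}pz_i\equiv1$ modulo $t$ for $q\in U$ and $p\in U^-$. Given $(p_i,q_i)\in U^-\times U$, put
$$
r_i=p_i\,(z_iq_iz_i^{-1}),\qquad r_i'=z_i^{-1}r_iz_i=(z_i^{-1}p_iz_i)\,q_i .
$$
The substitution
\begin{equation}\label{gauge}
g_i\mapsto (r'_{i-1})^{-1}g_i\,r_i
\end{equation}
is defined over $R$ and conjugates the product $g_1z_1\cdots g_mz_m$, so it preserves $\ov Z_z$. Modulo $t$, it becomes $g_i\mapsto q_{i-1}^{-1}g_ip_i$.

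For $w\in S_n$, choose a signed permutation matrix $\dot w\in\sln$. The group $N_w=U^-\cap wUw^{-1}$ is an affine space of dimension $\ell(w)$, with matrix entries as coordinates. Put $N_\bw=\prod N_{w_i}$. The map $U\times N_w\dot wT_1\times U^-\to\sln$ is smooth, because it is equivariant and becomes an open embedding when $U$ is replaced with $U\cap wUw^{-1}$. It maps $U\times\dot wT_1\times U^-$ onto $C_w$. Applying \eqref{gauge} to $g_i=u_i\dot w_is_i$, we obtain a morphism of $R$-schemes
$$
\Phi:\ (U^-\times U)^m\times N_\bw\times T_1^m\times\spec R\ \to\ \sln^m\times\spec R ,
$$
which is smooth along the special fiber. The preimage of $Z_z$ is given by the equation
\begin{equation}\label{slice}
u_1\dot w_1z_1'\cdots u_m\dot w_mz'_m=1,\qquad z'=sz .
\end{equation}
For any $z'\in\TT(\ov K)$ with $\nu(z')=\lambda$, we call a solution $u\in N_\bw(\ov R)$ of \eqref{slice} \emph{small} if it reduces to $1$ modulo the maximal ideal. The torus
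$$
H_\bw=\{h\in T^m:\ h_{i-1}=\dot w_ih_i\dot w_i^{-1}\text{ for all }i\}
$$
acts on the solutions of \eqref{slice} by $u_i\mapsto h_{i-1}^{-1}u_ih_{i-1}$. It has one factor $\Gm$ for each cycle of $w_1\cdots w_m$.

\begin{lem}\label{gauss}
Let $u$ be a small solution. Put $g_i=u_i\dot w_i$, $f_i=g_1z_1'\cdots g_{i-1}z'_{i-1}g_i$, and $\xi_i=f_iB^-$. Then $\pos(\xi_{i-1},\xi_i)=w_i$ and $\xi$ is stable. In particular, $\bw\in P$. The stabilizer of $u$ in $H_\bw$ consists of scalars.
\end{lem}

\begin{proof}
The relation $f_i=f_{i-1}z'_{i-1}g_i$ holds for all $i\in\zz/m$, and $z'_{i-1}g_i\in B^-w_iB^-$. This gives the relative positions.

Let $W\subset\ov K^n$ be a subspace with Pl\"ucker vector $v$, and put $v_i=f_i^{-1}v$. Write $\nu(v_i)$ for the smallest valuation of a coordinate of $v_i$. The coordinate indexed by a subset $J$ vanishes unless $J\ge I_i(W)$ termwise, and in that case $\sum_{a\in J}\lambda_{i,a}\le\sum_{a\in I_i(W)}\lambda_{i,a}$. Since $g_{i+1}\in\sln(\ov R)$, we get
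$$
\nu(v_{i+1})=\nu\big((z_i')^{-1}v_i\big)\ge\nu(v_i)-\sum_{a\in I_i(W)}\lambda_{i,a}.
$$
Summing over $i$ gives $\deg W\ge0$. So $\xi$ is stable.

If $h\in H_\bw$ fixes $u$, then $g_ih_ig_i^{-1}=h_{i-1}$. Hence $f_ih_if_i^{-1}$ does not depend on $i$. It preserves all the flags $\xi_i$, so it is a scalar by Lemma~\ref{schur}.
\end{proof}

\begin{lem}\label{support}
The support of $\ini_z$ is the union of $\ov C_\bw$ over a set of vertices $\bw\in P$.
\end{lem}

\begin{proof}
A closed point of $\ini_z\cap C_\bw$ lifts to a point of $\ov Z_z$ over a finite extension of $R$. By Hensel's lemma it lifts further along $\Phi$, which gives a small solution. Thus $\bw\in P$, and the support of $\ini_z$ lies in $F$. It remains to note that $\ini_z$ is empty or of pure dimension $e$.
\end{proof}

Suppose that $C_\bw$ lies in the support of $\ini_z$. To study $\ini_z$ at the generic point of $C_\bw$, we make $s$ generic. Let $k'$ be an algebraic closure of $k(T_1^m)$, let $s\in T_1^m(k')$ be the tautological point, and put $R'=k'[[t]]$. Let
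$$
\mathcal N\subset N_\bw\times\spec R'
$$
be the closure of the scheme of solutions of \eqref{slice} for this $s$, and let $\mathcal N_0$ be its special fiber. The map $\spec R'\to T_1^m\times\spec R$ comes from an extension of discrete valuation rings with the same uniformizer. In characteristic zero such a map is regular, i.e.~flat with geometrically regular fibers. Closure commutes with flat pullback. So, near the special fiber, $(U^-\times U)^m\times\mathcal N$ is the pullback of $\ov Z_z$ under a regular morphism. We draw three conclusions.
\begin{enumerate}
\item[(a)] Near the point $1$ of its special fiber, $\mathcal N$ is reduced of pure relative dimension $d(\bw)$.
\item[(b)] The components of $\mathcal N_0$ through $1$ correspond bijectively, with multiplicities, to the components of $\ini_z$ that contain $C_\bw$. Here we use normality of Schubert varieties.
\item[(c)] If $\mathcal N_0$ is reduced at $1$, then $\ini_z$ is reduced at the generic point of $C_\bw$.
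\end{enumerate}
In the next two proofs, small solutions are taken over the Puiseux series field of $k'$.

\subsection{Vertices and Edges}

\begin{prop}\label{vertex}
Let $\bw$ be a vertex such that $C_\bw$ lies in the support of $\ini_z$. Then $w_1\cdots w_m$ is an $n$-cycle, and $\ini_z$ is reduced along $C_\bw$.
\end{prop}

\begin{proof}
By (a), the length of $\mathcal N_0$ at $1$ is the number of small solutions, and each small solution is isolated. It is therefore fixed by the connected group $H_\bw$. By Lemma~\ref{gauss}, $H_\bw$ consists of scalars, which means that $w_1\cdots w_m$ is an $n$-cycle.

We show that any two small solutions $u,\tilde u$ are equal. Let $\xi,\tilde\xi$ be their tuples of flags. For reduced words $\ba$ of $\bw$, the variety $M_\ba$ is a single point by Proposition~\ref{moduli}. So there is an invertible matrix $c$ with $c\tilde\xi_i=\xi_i$ for all $i$. The matrices $b_i=f_i^{-1}c\tilde f_i$ are lower triangular and satisfy
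\begin{equation}\label{compare}
b_i=\dot w_i^{-1}u_i^{-1}\,b'_{i-1}\,\tilde u_i\dot w_i,\qquad\text{where}\quad b'_i=(z'_i)^{-1}b_iz'_i .
\end{equation}
Passing from $b_i$ to $b_i'$ preserves the diagonal and strictly increases the valuations of the other nonzero entries. Thus the smallest valuations of entries satisfy $\nu(b_i)\ge\nu(b_{i-1})$ for all $i\in\zz/m$. So they are all equal, and we rescale $c$ to make them zero.

Reduce \eqref{compare} modulo the maximal ideal. We see that the reductions $\bar b_i$ are diagonal and that $\bar b_i=\dot w_i^{-1}\bar b_{i-1}\dot w_i$. Since $w_1\cdots w_m$ is an $n$-cycle, they are all equal to one nonzero scalar. In particular, the $b_i$ are invertible over the valuation ring.

Suppose that some $b_i$ is not diagonal. Let $\epsilon$ be the smallest valuation of an off-diagonal entry of $b_1,\ldots,b_m$. Modulo the ideal $\{\nu>\epsilon\}$, all the $b'_{i-1}$ are diagonal. By \eqref{compare}, $b_i$ then lies in $\dot w_i^{-1}N_{w_i}T\dot w_i\subset B$ modulo this ideal. Being lower triangular, it is diagonal modulo this ideal, contrary to the choice of $\epsilon$. So all the $b_i$ are diagonal. Now \eqref{compare} shows that $(b_i)\in H_\bw$. Hence $(b_i)$ is a scalar and $u=\tilde u$.

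By (c), $\ini_z$ is reduced at the generic point of $C_\bw$. The scheme $\ini_z$ is invariant under $(U\times U^-)^m$ by \eqref{gauge}, and under the substitutions $g_i\mapsto h_{i-1}^{-1}g_ih_i$ with $h\in T_1^m$. The latter act on $\prod\dot w_iT_1$ with the finite stabilizer $H_\bw\cap T_1^m$, hence transitively. Together these symmetries act transitively on $C_\bw$, so $\ini_z$ is reduced at all of its points.
\end{proof}

\begin{prop}\label{edge}
Let $\bw$ be an edge such that $C_\bw$ lies in the support of $\ini_z$. Then both vertices below $\bw$ give components of $\ini_z$, and $\ini_z$ is reduced at the generic point of $C_\bw$.
\end{prop}

\begin{proof}
By Lemma~\ref{support}, $\bw$ covers a vertex that gives a component of $\ini_z$. By Proposition~\ref{vertex}, $w_1\cdots w_m$ is the product of an $n$-cycle and a transposition, so it has two cycles. Let $\Gm\subset H_\bw$ be the factor of one of these cycles. It acts on the coordinates of $N_\bw$ with weights $0,\pm1$. Accordingly, we write a small solution as
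$$
u=1+u^0+u^++u^- .
$$
If $u^+$ or $u^-$ were zero, then $1+u^0$ would lie in the closure of the orbit of $u$. It would be a small solution fixed by $\Gm$, contrary to Lemma~\ref{gauss}. So $u^\pm=\pi_\pm e^\pm$, where $e^\pm$ are integral vectors with nonzero reductions and $0<\nu(\pi_\pm)<\infty$.

A finite extension of $R'$ changes neither $\mathcal N_0$ nor property (a). After such an extension, every irreducible component of $\mathcal N$ through $1$ contains a small solution $u$ defined over $R'$. The generic fiber of this component is a $\Gm$-invariant curve, so the component is the closure of the orbit of $u$:
$$
\{1+u^0+xe^++ye^-:\ xy=\pi_+\pi_-\}.
$$
Its special fiber is a reduced pair of distinct lines through $1$.

On the other hand, by (b), Corollary~\ref{graph} and Proposition~\ref{vertex}, $\mathcal N_0$ has at most two components through $1$, each of multiplicity one. So it has exactly two, and only one component of $\mathcal N$ passes through $1$. Since $\mathcal N$ is reduced there, $\mathcal N_0$ is a reduced pair of lines near $1$. Now apply (b) and (c).
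\end{proof}

\begin{proof}[Proof of Theorem~\ref{initial}]
Suppose that $\ini_z\ne\emptyset$. By Lemma~\ref{support}, Proposition~\ref{edge}, and connectedness of the graph in Corollary~\ref{graph}, the support of $\ini_z$ is $F$. By Propositions~\ref{vertex} and~\ref{edge}, the locus $F'$ where $\ini_z$ is not reduced has codimension at least $2$ in $F$.

We finish with a standard argument of Hironaka's type, cf.~\cite{Ko}. Let $\cO$ be the structure sheaf of the integral scheme $\ov Z_z$, and let $j$ be the embedding of the complement of $F'$. The sheaf $\cO'=j_*j^*\cO$ is contained in the normalization of $\cO$, so it is coherent. We have maps
$$
\cO/t\cO\ \to\ \cO'/t\cO'\ \hookrightarrow\ j_*\cO_{F\setminus F'}=\cO_F,
$$
where the equality holds by Proposition~\ref{CM}. The composition is surjective, so the first map is surjective. Since $\cO'/\cO$ is supported in the special fiber, Nakayama's lemma gives $\cO'=\cO$. Hence $\cO/t\cO=\cO_F$.
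\end{proof}

\section{Compactifications of Representation Varieties}\label{compact}

\subsection{Flatness over Maximal Cones}\label{maximal}
We say that a morphism of varieties is \emph{good} at a point if it is flat there and its fiber is geometrically reduced and Cohen--Macaulay there. This is an open condition \cite[12.1.1]{EGA}, which can be checked after a smooth base change or on a smooth cover of the source.

Let $\widehat X$ be the toroidal embedding of $\gln^m$ with the fan $\widehat\cF_m$, and let $\ov Y$ be the closure of $Y=Y_m$ in it. It is complete, because the support of the fan contains $\trop Y$ \cite[\S3.3]{TV}. We call $y\in\ov Y$ \emph{good} if $\mu:\bG\times\ov Y\to\widehat X$ is good at $(1,y)$. The set of good points is open, and it is invariant under every element of $\bG$ that preserves $Y$.

Let $S\subset\widehat X$ be the toric variety of $\TT$ with the fan $\widehat\cF_m$. By the local structure of toroidal embeddings \cite[\S6.2]{BK}, the map
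$$
\alpha:\bG\times S\to\widehat X,\qquad(a,b,z)\mapsto(a_iz_ib_i^{-1})_i
$$
is smooth and surjective. The base change of $\mu$ along $\alpha$ is isomorphic to the product of $\bG$ with the projection $\alpha^{-1}(\ov Y)\to S$. The scheme $\alpha^{-1}(\ov Y)$ is the closure of $\alpha^{-1}(Y)$. The substitution $g_i=b_{i-1}^{-1}a_i$ identifies it with $\gln^m\times\mathcal Z$, where
$$
\mathcal Z=\text{the closure of }\{(g,z)\in\gln^m\times\TT:\ g_1z_1\cdots g_mz_m=1\}\text{ in }\gln^m\times S .
$$
So $\alpha(a,b,z)$ is good if and only if $\mathcal Z\to S$ is good at $(g,z)$. On $\mathcal Z$ we have $\prod\det g_i=1$. The substitutions $g_i\mapsto h_{i-1}^{-1}g_ih_i$, with $h_i=\mathrm{diag}(\ast,1,\ldots,1)$ and $h_m=1$, give an isomorphism $\mathcal Z\simeq\Gm^{m-1}\times\ov Z$ over $S$, where $\ov Z$ is the closure of $Z$ in $\sln^m\times S$.

\begin{prop}\label{flatmax}
Let $o\in S$ be the fixed point of a cone $\tau$ of dimension $mn-1$. If the fiber of $\ov Z\to S$ over $o$ is not empty, then it is equal to $F=F_{P(\tau)}$ and the map is flat along it. In particular, all points of $\ov Y\cap O_\tau$ are good.
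\end{prop}

\begin{proof}
Every closed point of the fiber is the limit of a $K$-point of $Z$. So it lies in $\ini_z$ for some $z$ with $\nu(z)$ in the relative interior of $\tau$. By Theorem~\ref{initial}, the support of the fiber is $F$.

Fix a closed point $y\in F$. Choose a map $\phi:\sln^m\to\mathbb A^e$ with $\phi(y)=0$ whose components form a system of parameters of $\cO_{F,y}$. Let $\mathcal A$ and $\mathcal B$ be the henselian local rings of $S\times\mathbb A^e$ at $(o,0)$ and of $\ov Z$ at $(y,o)$. Then $\mathcal A$ is a normal domain and $\mathcal B$ is finite over it. The ring $\mathcal B$ is reduced and equidimensional of dimension $\dim\mathcal A$, so it is a torsion-free $\mathcal A$-module. Choose $\beta_1,\ldots,\beta_r\in\mathcal B$ that map to a basis of $\cO_{F,y}/(\phi)$. We will show that they form a basis of $\mathcal B$ over $\mathcal A$.

Let $\mathcal A\hookrightarrow R'=k'[[t]]$ be an injective local homomorphism of $k$-algebras, where $k'$ is algebraically closed. It gives a point $z\in\TT(k'((t)))$, with $\nu(z)$ in the relative interior of $\tau$, and a point $p\in(tR')^e$. The ring $\mathcal B\otimes_{\mathcal A}R'$ is local and has a nonzero generic fiber, so $y\in\ini_z$. By Theorem~\ref{initial} over $k'$, we have $\ini_z=F_{k'}$. Since $\phi$ is a regular sequence on $F$ at $y$, the local ring $\mathcal B'$ of $\ov Z_z\cap\{\phi=p\}$ at $y$ is a free $R'$-module with the basis $\beta_1,\ldots,\beta_r$. The map $\mathcal B\otimes_{\mathcal A}R'\to\mathcal B'$ becomes an isomorphism after inverting $t$. It follows that the $\beta_j$ form a basis of $\mathcal B\otimes\Frac\mathcal A$, and that the coordinates $c\in\Frac\mathcal A$ of any element of $\mathcal B$ in this basis lie in $R'$.

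Suppose that such a coordinate $c$ is not in $\mathcal A$. By normality, $c^{-1}$ and the maximal ideal of $\mathcal A$ generate a proper ideal of $\mathcal A[c^{-1}]$. So there is a discrete valuation ring of $\Frac\mathcal A$ that dominates $\mathcal A$ and does not contain $c$. Completing it and extending its residue field, we get a ring $R'$ as above with $c\notin R'$, a contradiction.

Thus $\mathcal B$ is free of rank $r$ over $\mathcal A$, and $\ov Z\to S$ is flat at $(y,o)$. The henselian local ring of the fiber surjects onto that of $F$. Both are free of rank $r$ over the henselian local ring of $\mathbb A^e$, so they are equal.
\end{proof}

\subsection{Adding a Puncture}
Proposition~\ref{flatmax} does not immediately imply flatness everywhere. The orbits of smaller cones can contain complete subvarieties, so the locus of bad points could avoid the orbits of all maximal cones. We exclude this by passing to $Y_{m+1}$, which has more symmetries.

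\begin{prop}\label{allgood}
All points of $\ov Y$ are good. Equivalently, $\mathcal Z\to S$ is good everywhere.
\end{prop}

\begin{proof}
We mark the objects for $m+1$ punctures with a prime. The cones of $\widehat\cF_{m+1}$ on which $\lambda_{m+1}=0$ form the fan $\widehat\cF_m$. They give open subsets $\widehat X\times\gln\subset\widehat X'$ and $S\times T\subset S'$, where the projection to $S$ is $(z_1,\ldots,z_{m-1},z_mz_{m+1})$. The equation of $\mathcal Z'$ is equivalent to
$$
(z_{m+1}^{-1}g_{m+1}z_{m+1}g_1)\,z_1\,g_2z_2\cdots g_m\,(z_mz_{m+1})=1 .
$$
So over $S\times T$ the family $\mathcal Z'$ is isomorphic to $\mathcal Z\times\gln\times T$. Therefore a closed point $y\in\ov Y$ is good if and only if $(y,1)\in\ov Y'$ is good.

The group $\gln^{m+1}$ acts on $Y'$ by
$$
(h_0,\ldots,h_m)\cdot x=(h_0x_1h_1^{-1},\ \ldots,\ h_{m-1}x_mh_m^{-1},\ h_mx_{m+1}h_0^{-1}).
$$
By Proposition~\ref{flatmax}, it suffices to show that the closure of the orbit of $(y,1)$ under this group meets $O_\tau$ for a cone $\tau\in\widehat\cF_{m+1}$ of the maximal dimension.

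Let $x\in Y(K)$ have limit $y$ and invariant factors $\lambda_1,\ldots,\lambda_m$, and put $\lambda_{m+1}=0$. Let $w_\circ\in S_n$ be the longest element, and choose $v\in S_n$ such that $w_\circ^mv$ is an $n$-cycle. Take general $c_0,\ldots,c_{m-1}\in\gln(k)$, and put $c_m=c_0\dot v$. For weakly decreasing $\kappa_0,\ldots,\kappa_m\in\zz^n$ and a new variable $\epsilon$, put
$$
h_i=c_i\,\epsilon^{\kappa_i}c_i^{-1},\qquad x'=h\cdot(x,1).
$$
Then $x'$ is a point of $Y'$ over the field $k((\epsilon))((t))$. We give this field the valuation with values in $\zz^2$, ordered lexicographically, that records the order in $t$ and then the order in $\epsilon$ of the leading coefficient.

We compute the invariant factors of $x'$. Let $i\le m$. Since $c_{i-1}$ and $c_i$ are general, all $r\times r$ minors of $c_{i-1}^{-1}x_ic_i$ have the same order in $t$, namely the smallest order of an $r\times r$ minor of $x_i$. Hence $x_i'$ has invariant factors $(\lambda_i,\lambda_i')$, where
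$$
\lambda_i'=\kappa_{i-1}-w_\circ\kappa_i .
$$
The matrix $x'_{m+1}$ has invariant factors $(0,\lambda'_{m+1})$, where $\lambda'_{m+1}$ is the decreasing rearrangement of $v\kappa_m-\kappa_0$. By the choice of $v$, the linear map
$$
\kappa\mapsto(\kappa_0-w_\circ\kappa_1,\ \ldots,\ \kappa_{m-1}-w_\circ\kappa_m,\ v\kappa_m-\kappa_0)
$$
has a one-dimensional kernel. So its image is the whole hyperplane where the sum of the coordinates is zero. For a general choice of $\kappa$, the vector $\lambda'$ therefore lies on none of the hyperplanes that define $\widehat\cF_{m+1}$, including the walls $\lambda_{i,a}=\lambda_{i,a+1}$. Then $\lambda+\delta\lambda'$ lies in the relative interior of one cone $\tau$ of the maximal dimension for all small $\delta>0$.

By the Smith normal form over the valuation ring, the center of $x'$ on $\widehat X'$ lies in $O_\tau$. This center is a specialization of the limit of $x'$ as $t\to0$. That limit is the $k((\epsilon))$-point $h\cdot(y,1)$, which lies in the orbit of $(y,1)$. So the closure of this orbit meets $O_\tau$.
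\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{allgood}, $\mu$ is flat. Its image is open and $\bG$-invariant, so it is the toroidal variety of a subfan of $\widehat\cF_m$. In this variety $\ov Y$ is a tropical compactification. By \cite[Thm.~1.2]{TV}, the support of the subfan is $\cH_m$, so the subfan is $\cF_m$.

The fiber of $\mu$ over a point of an orbit $O$ maps smoothly onto $\ov Y\cap O$. Hence $\ov Y\cap O$ is reduced and Cohen--Macaulay. The toric variety $S$ is Cohen--Macaulay, so $\mathcal Z$ is Cohen--Macaulay as well. It is smooth over $\TT$. Every other point of codimension one in $\mathcal Z$ is a generic point of the reduced fiber over the generic point of a boundary divisor of $S$, so $\mathcal Z$ is regular there too. By Serre's criterion, $\mathcal Z$ is normal. Since $\alpha$ is smooth and surjective, $\ov Y$ is normal and Cohen--Macaulay.
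\end{proof}

\begin{proof}[Proof of Theorem~\ref{strata}]
The map $\alpha(a,b,o)\mapsto(b_{i-1}B,\,a_iB^-)_i$ makes $O_\tau$ a torsor under $T^m/\TT\simeq\Gm$ over $(\gln/B\times\gln/B^-)^m$. The function $\prod\det x_i$ is a unit on $\widehat X$. It trivializes this torsor and is equal to $1$ on $\ov Y$. So $\ov Y\cap O_\tau$ embeds in the base. By Proposition~\ref{flatmax}, its image is given by the condition that $(b_{i-1}^{-1}a_i)_i\in\prod Bw_iB^-$ for some $\bw\in P(\tau)$. The remaining claims follow from Corollary~\ref{graph} and Propositions~\ref{moduli} and~\ref{vertex}.
\end{proof}

\subsection{Gluing Polygons}

\begin{proof}[Proof of Theorem~\ref{surfaces}]
Let $G=\gln$ and $Y=\mathrm{Rep}_G(\Delta)$. If $\Delta$ has a face, then some link has a leaf. So some edge occurs exactly once in the boundaries of the faces. Removing this edge and its face preserves the hypothesis. Thus the equations of $Y$ can be solved one by one, and $Y$ is isomorphic to a power of $G$. For the same reason, the determinants of these equations define a subtorus $\TT_\Delta\subset T^E$.

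Cut the cone of weakly decreasing cocharacters of $\TT_\Delta$ with the hyperplanes in the statement. Let $X_\Delta$ be the toroidal embedding of $G^E$ and $S_\Delta$ the toric variety of $\TT_\Delta$ given by this fan. The closure $\ov Y\subset X_\Delta$ is complete, since the support of the fan contains $\trop Y$. For every face $f$, the map $\lambda\mapsto\lambda_f$ is a map of fans to $\widehat\cF_{m_f}$. Let $\mathcal Z_f\to S_\Delta$ be the pullback of the family $\mathcal Z$ for $m_f$ punctures.

As in \S\ref{maximal}, consider the smooth surjection $\alpha:(G\times G)^E\times S_\Delta\to X_\Delta$. Its source has one variable $a_h\in G$ for each end $h$ of an edge. For a corner $c$ that joins the ends $h$ and $h'$, put $g_c=a_h^{-1}a_{h'}$. Since the links are forests, the $g_c$, together with one $a_h$ for each tree, are coordinates on $(G\times G)^E$. If an edge is traversed backwards, we replace $z_e^{-1}$ with its conjugate by $\dot w_\circ$, and absorb the factors $\dot w_\circ^{\pm1}$ into the two adjacent corner variables. Then the equation of a face $f$ becomes the equation of $\mathcal Z_f$, and it involves only the corners of $f$.

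So over $\TT_\Delta$ the scheme $\alpha^{-1}(\ov Y)$ agrees with the product of a power of $G$ and the fiber product of all the $\mathcal Z_f$ over $S_\Delta$. By Proposition~\ref{allgood}, this product is good over $S_\Delta$. Being flat, it is the closure of its restriction to $\TT_\Delta$, so it is equal to $\alpha^{-1}(\ov Y)$. We conclude as in the proof of Theorem~\ref{main}.

It remains to find the support. A vector $\lambda$ lies in $\trop Y$ if and only if the fibers over the toric orbit of its cone are nonempty. This holds if and only if the corresponding fibers of all the $\mathcal Z_f$ are nonempty, i.e.~$\lambda_f\in\cH_{m_f}$ for all $f$. For $G=\sln$ the proof is the same, with $\TT_\Delta=T_1^E$ and with $\ov Z$ in place of $\mathcal Z$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{lift}]
The point $t^\lambda$ extends to an $R$-point of the toric variety. Let $z_0$ be its limit. A smooth point of $\ov Y\cap O_\sigma$ has the form $\alpha(a_0,b_0,z_0)$. The map from $\alpha^{-1}(\ov Y)$ to the toric variety is flat and has a smooth fiber at $(a_0,b_0,z_0)$, so it is smooth there. By Hensel's lemma, $a_0$ and $b_0$ lift to $R$-points $a$ and $b$ such that $a\,t^\lambda b^{-1}\in Y(K)$. Smooth points are dense because $\ov Y\cap O_\sigma$ is reduced.
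\end{proof}

\section{Examples}\label{examples}

\begin{exam}
Let $n=2$. A flag is a point of $\pp^1$, and the $i$-th point has weight $\lambda_{i,1}-\lambda_{i,2}$. A tuple is stable if no point of $\pp^1$ carries more than half of the total weight. Call a cyclic interval $\{i,i+1,\ldots,j\}$ \emph{heavy} if it carries more than half of the total weight. Then $\bw\in P(\tau)$ if and only if, for every heavy interval, one of $w_{i+1},\ldots,w_j$ is the transposition. The cell of the transposition in $\mathrm{SL}_2$ is the divisor $g_{22}=0$. So the generic initial ideal of the equation $g_1z_1\cdots g_mz_m=1$ is generated by the monomials
$$
(g_{i+1})_{22}\cdots(g_j)_{22},\qquad\{i,\ldots,j\}\text{ heavy}.
$$
The components of $\ov Y_m\cap O_\tau$ correspond to the partitions of $\zz/m$ into three intervals whose weights satisfy the triangle inequalities.
\end{exam}

\begin{exam}
Let $n=m=3$. The largest element of $S_3^3$ has $d=9-8=1$, so it is an edge. For every maximal cone of $\cF_3$, the stratum $\ov Y_3\cap O_\tau$ therefore has exactly two components. They correspond to the two stable triples of flags in $\pp^2$ in which the point of one flag lies on the line of another. The components meet along $\Fl^3$, and the proof of Proposition~\ref{edge} shows that the transversal singularity is a node.
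\end{exam}

\begin{exam}
Let $Y=\{[a,b]\,c=1\}\subset\mathrm{SL}_2^3$ be the representation variety of the once-punctured torus. Let $\alpha,\beta,\gamma\ge0$ be the larger invariant factors of $a,b,c$. The only face is a pentagon with side lengths $\alpha,\beta,\alpha,\beta,\gamma$. By Theorem~\ref{surfaces}, $\trop Y$ is the cone $\gamma\le2\alpha+2\beta$. A tropical fan is obtained by cutting it with the four planes
$$
\gamma=2\alpha,\qquad\gamma=2\beta,\qquad\gamma=\pm2(\alpha-\beta).
$$
\end{exam}

\begin{rem}
We do not claim that $\cF_m$ is the coarsest tropical fan. The hyperplanes $|\lambda_i|=0$, for instance, serve only to make the cones strictly convex and compatible with adding a puncture.
\end{rem}

\begin{rem}
Reducedness of the boundary does not extend to all simply connected groups. As in Corollary~\ref{lift}, it implies that every lattice point of the tropicalization lifts to a $K$-point, and this is false for the equation $xyz=1$ in the group $G_2$ \cite{KLM2}.
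\end{rem}

\end{document}
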